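# Exact relaxation laws and driving-rate dependence of the switching current in random-field ferroelectrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the zero-temperature Gaussian random-field Ising model on the $d$-dimensional lattice. For weak pinning $f$, the back-switching current obeys $-\ln j(t)\simeq 2d\,t^{(d-1)/d}/f^2+t\ln 2$. It is therefore a stretched exponential, with exponent $2/3$ in three dimensions, that crosses over to a pure exponential. In a reversing field the stretched law lasts for a time exponentially long in $1/f^2$. For stronger pinning we prove exponential decay, including at the parameters for which simulations gave stretched-exponential back-switching. Finally, a field step $\Delta E$ in a sample of $N$ spins does not change the tail exponent of the burst sizes at fixed $r=N\Delta E$. Only an apparent exponent drifts, and its excess over 1 decays as $1/\ln r$.

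## I. Introduction

How fast a ferroelectric switches, and how fast it loses polarization when the field is removed, limits its use as a memory. In disordered crystals both processes advance by avalanches, which appear as noise in the switching current. The standard model of this noise is the driven random-field Ising model [1].

Tadić [2] simulated the three-dimensional model as a description of uniaxial relaxors and reported three findings:

- The noise has different scaling properties at weak and strong pinning.
- Its exponents fall logarithmically with the field step.
- Reversal follows a power law in time, and back-switching a stretched exponential whose exponent decreases with pinning.

The logarithmic drift was found again in Ref. [3] and attributed to correlations between avalanches. For a continuous ramp, White and Dahmen [4] argued heuristically that the asymptotic exponents are unchanged if the duration exponent exceeds 2. Simulations of that protocol show rate-dependent exponents [5].

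Exact work has mostly concerned trees and random graphs, for both hysteresis [6] and relaxation [7]. On cubic lattices the model is related to bootstrap percolation [8], and Ding, Yang and Zhuang [9] located its switching field at weak disorder. For bootstrap percolation with a uniform rule, there are results on the slowest possible growth [10] and on exponential tails in the phase where every site is infected [11]. We know of no proved decay law for the switching current on the cubic lattice.

Here we obtain such laws. The main one, Eq. (9), gives the stretching exponent, its coefficient and the final decay rate. Stretching turns out to be a surface effect that occurs at *weak* pinning, opposite to the trend suggested by the fits of Ref. [2]. We also determine what the field step does to the burst distribution.

Section II defines the model and gives an exact formula for the current. Section III treats the noise, and Sec. IV treats reversal and back-switching. Section V summarizes the results and their limits.

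## II. Model and relevant parameters

Spins $S_x=\pm1$ on $\mathbb Z^d$, $d\ge2$, have the energy

$$\mathcal H=-\sum_{\langle xy\rangle}S_xS_y-\sum_x(h_x+E)S_x .$$

The $h_x$ are independent centered Gaussians of standard deviation $f$, which is how we read the "width" of Ref. [2]. Depolarization fields are taken to be fully screened.

Initially all spins are down and a constant field $E$ is applied. At times $t=0,1,\dots$, all unstable spins flip in parallel. The case $E=0$ is the mirror image of back-switching from saturation.

Let the threshold $\theta_x$ be the least $k\ge 0$ with $h_x+E+2k-2d>0$, capped at $2d+1$. With $\Phi$ the standard normal distribution function,

$$F_k=\Pr(\theta_x\le k)=\Phi\!\left(\frac{E+2k-2d}{f}\right),\qquad 0\le k\le 2d .$$

Put $w_k=\Pr(\theta_x=k)$. For $1\le k\le2d$, the event $\theta_x=k$ confines $h_x$ to an interval of length 2. Hence $w_k\le w_*:=2\Phi(1/f)-1$.

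A spin flips at time $T_x=0$ if $\theta_x=0$. Otherwise it flips one step after $\theta_x$ of its neighbors are up. We study

$$j(t)=\Pr(T_0=t),\qquad \psi(t)=\sum_{s\ge t}j(s).$$

The current per spin is $2j(t)$, and the polarization still to be switched is $2\psi(t)$.

We use two standard facts [1,6]. Raising fields or turning spins up can only make other spins flip earlier. The final state does not depend on the order of the flips. Below, $c$ and $C$ denote positive constants.

**An exact formula.** Rank the neighbors of each site by flip time, breaking ties by a fixed order of the lattice directions. If $0<T_x<\infty$, the neighbor of rank $\theta_x$ flips at time $T_x-1$; call it the parent of $x$. When $T_0=t$, following parents gives a unique self-avoiding chain $\gamma=(x_0,\dots,x_t=0)$ with $T_{x_i}=i$.

For any such walk $\gamma$, define a *forced* process in which $x_i$ flips at time $i$ and all other sites obey the usual rule. Let $k_i\in\{1,\dots,2d\}$ be the rank of $x_{i-1}$ among the neighbors of $x_i$ in this process. The $k_i$ depend only on the fields off $\gamma$.

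If $\gamma$ is the true chain, the forced and true processes coincide, so $\theta_{x_0}=0$ and $\theta_{x_i}=k_i$ for $i\ge1$. Conversely, under these conditions each $x_i$ reaches its threshold exactly at time $i-1$. The forcing then agrees with the rule, and $\gamma$ is the true chain. Averaging first over the fields on $\gamma$ gives

$$j(t)=w_0\sum_\gamma\Big\langle\prod_{i=1}^t w_{k_i}\Big\rangle . \tag{1}$$

This holds for all $f$ and $E$.

Let $c_t$ be the number of $t$-step self-avoiding walks. Then $c_t\ge\mu^t$ and $c_t^{1/t}\to\mu$, where $\mu$ is the connective constant [12]. For $d=3$, $\mu\le4.7387$ [13].

## III. Scaling properties of the switching-current noise

In this section the sample is a torus of $N$ sites, and the field rises from $-\infty$ to $\infty$. Under adiabatic driving, every avalanche starts when the field passes one of the values

$$2d-2k-h_x,\qquad 0\le k\le2d . \tag{2}$$

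These values are almost surely distinct. The size of an avalanche is its number of flips, and its duration is its number of parallel updates.

### A. Varying the pinning

The expected number per site of avalanches lasting more than $t$ updates, counted over all fields, is at most

$$(2d+1)\,c_t\,w_*^{\,t}. \tag{3}$$

Indeed, such an avalanche contains a parent chain $x_0,\dots,x_t$ starting at its trigger $x_0$. Neighbors that were up before the avalanche are now ranked first. Fix the chain and the integer $k$ in (2), and condition on $h_{x_0}$ and on the fields off the chain.

The state before the avalanche equals the state obtained with the chain held down. That state, and the forced process started from it, are determined by the conditioning. Each of $h_{x_1},\dots,h_{x_t}$ must then lie in a prescribed interval of length 2, which has probability at most $w_*^t$. Summing over chains and $k$ gives (3).

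For $d=3$ and $f\ge3.74$ we have $\mu w_*<1$. With probability tending to one, every avalanche then has duration $O(\ln N)$, and hence size $O(\ln^3N)$. At such pinning there is no jump and no scale-free noise at any field. The absence of a jump at sufficiently large disorder was noted in Ref. [9]; Eq. (3) makes the threshold explicit.

### B. Varying the field step

As in Ref. [2], let the field take the values $E_i=i\Delta E$, with $\Delta E\le1$, and let the system relax fully after each step. Put $r=N\Delta E$. Since the order of flips is irrelevant, the burst in one step is the union of the adiabatic avalanches in that field interval.

Let $\nu_r(s)$ be the expected number per site of bursts larger than $s$. Let $\nu_0(s)$ be the same quantity for adiabatic avalanches.

**The tail exponent is independent of the step.** For all $N$, $f$, $s$ and every integer $K\ge1$,

$$\nu_r(s)\le\nu_0(s/K)+B_K,\qquad \nu_0(s)\le K\nu_r(s)+B_K, \tag{4}$$

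where

$$B_K=(2d+1)\frac{m^K}{K!},\qquad m=\frac{(2d+1)\,r}{\sqrt{2\pi}\,f}.$$

To prove this, let $W_i$ count the values (2) in $[E_{i-1},E_i)$. Step $i$ contains at most $W_i$ avalanches. Each site contributes at most one value to the interval, so $W_i$ is binomial. Its mean satisfies $m_i\le m$, and $\sum_im_i=(2d+1)N$. Using factorial moments,

$$\sum_i\langle W_i\mathbf 1_{W_i>K}\rangle\le\sum_i \frac{m_i^{K+1}}{K!}\le NB_K .$$

This bounds the contribution of the steps with $W_i>K$ to either count. In any other step, a burst larger than $s$ contains an avalanche larger than $s/K$. Such a step also contains at most $K$ avalanches larger than $s$, and contains none unless its burst exceeds $s$. This proves (4).

Now fix $r$, take the upper limit $N\to\infty$, and choose $K=\lceil\ln s\rceil$. Then $B_K$ decays faster than every power of $s$. Thus $\nu_0(s)=s^{1-\tau_s+o(1)}$ implies $\nu_r(s)=s^{1-\tau_s+o(1)}$ with the same exponent.

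The first inequality in (4) also holds for durations. Started from the same state, the parallel dynamics at $E_i$ stays ahead of the successive adiabatic avalanches of the step, update by update. A burst therefore lasts no longer than the sum of their durations. The duration exponent cannot be lowered by the step.

**An apparent exponent does drift.** Fix $f$ and $0\le\alpha<1$, and put $b=f\sqrt{2(1-\alpha)\ln r}$. As $r\to\infty$, uniformly in $\Delta E\le1$,

$$\langle\text{number of bursts of size}\ge r^\alpha\rangle=(1+o(1))\,\frac{2b}{\Delta E}. \tag{5}$$

For the upper bound, note that spin $x$ flips at a field within $2d$ of $-h_x$. The steps with $|E_i|>b+2d+1$ therefore contain on average at most

$$N\Pr(|h_x|>b)\le Nr^{\alpha-1}=r^\alpha/\Delta E$$

flips. On average at most $1/\Delta E$ of these steps reach size $r^\alpha$. The remaining steps number $(1+o(1))\,2b/\Delta E$.

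For the lower bound, choose at least $N/(2d+1)^2$ sites whose closed neighborhoods are disjoint. Such a site $x$ is certain to flip in step $i$ in either of these cases:

- $E_i\le0$, all its neighbors have $h<-2d$, and $2d-h_x\in[E_{i-1},E_i)$.
- $E_{i-1}\ge0$, all its neighbors have $h>2d$, and $-2d-h_x\in[E_{i-1},E_i)$.

The burst size thus dominates a binomial variable with mean at least

$$c\,r\exp\!\left[-\frac{(|E_i|+2d+1)^2}{2f^2}\right].$$

For $|E_i|\le(1-\eta)b$, with $\eta>0$ fixed, this exceeds $r^\alpha$ by a positive power of $r$. Chebyshev's inequality shows that these steps reach size $r^\alpha$ with probability tending to one. Letting $\eta\to0$ proves (5).

Dividing (5) by its value at $\alpha=0$, the fraction of nonempty bursts of size at least $r^\alpha$ tends to $\sqrt{1-\alpha}$. The log-log slope between $s=r^\alpha$ and $s=r^\beta$, for $\alpha<\beta<1$, therefore gives

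$$\tau_{\rm eff}-1=(1+o(1))\,\frac{\ln[(1-\alpha)/(1-\beta)]}{2(\beta-\alpha)\ln r}. \tag{6}$$

This drift is the same for all $f$ and $d$. It comes from the Gaussian tails of the field distribution and needs no correlations between avalanches.

## IV. Polarization reversal and back-switching

We return to the infinite lattice and a constant field.

### A. Weak pinning

Fix $0\le E<2$ and define

$$\sigma=\frac{d-1}{d}, \tag{7}$$

$$p=\Pr(\theta<d)=\Phi\!\left(\frac{E-2}{f}\right),\qquad q=\Pr(\theta>d)=\Phi\!\left(-\frac Ef\right). \tag{8}$$

We prove three statements. In them, $o(1)$ refers to $f\to0$.

**(i) Back-switching.** For $E=0$, as $f\to0$ and $t\to\infty$ at arbitrary relative speeds,

$$-\ln j(t)=(1+o(1))\left[\frac{2d}{f^2}\,t^{\sigma}+t\ln2\right]. \tag{9}$$

**(ii) Reversing fields.** For $0<E<2$ there is $a>0$ such that, uniformly for $1\le t\le e^{a/f^2}$,

$$-\ln j(t)=\left[\frac d2(2-E)^2+o(1)+O\big(t^{-1/d}+f^2\ln t\big)\right]\frac{t^\sigma}{f^2}. \tag{10}$$

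**(iii) Crossover.** For $0\le E<\sqrt3-1$, all sufficiently small $f$ and all $t\ge1$,

$$c\left(\frac{t^\sigma}{f^2}+qt\right)\le-\ln j(t)\le C\left(\frac{t^\sigma}{f^2}+qt\right). \tag{11}$$

The upper and lower limits of $-t^{-1}\ln j(t)$ as $t\to\infty$ both equal $(1+o(1))\ln[1/(1-q)]$.

Statements (i) and (iii) also hold for $\psi(t)$. The crossover occurs at a time of order $(qf^2)^{-d}$.

The mechanism is as follows. A flip at time $t$ needs a droplet of more than $t$ spins, and the droplet's surface must be created by rare low thresholds. The best droplet is a cube whose spins flip one at a time.

**Upper bounds on the current.** Call a finite set $D$ *closed* if all its spins flip and it contains every neighbor that flips earlier than an adjacent member. Let $e(D)$ count its internal bonds and $A(D)$ its boundary bonds.

Each $x\in D$ has at least $\theta_x$ earlier neighbors, all in $D$. Hence $\sum_{x\in D}\theta_x\le e(D)$. Since $2d|D|=2e(D)+A(D)$,

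$$\sum_{x\in D}(d-\theta_x)\ge \tfrac12A(D). \tag{12}$$

This is a random-threshold form of the perimeter argument of bootstrap percolation (see Ref. [14]). For a fixed set $D$ and any $y\ge1$, Markov's inequality bounds the probability of (12) by

$$y^{-A(D)/2}M(y)^{|D|},\qquad M(y)=\sum_kw_k\,y^{d-k}.$$

We need two geometric facts. The Loomis–Whitney inequality [15] gives $A(D)\ge2d|D|^\sigma$. Also, for $0<\varepsilon<1$,

$$\sum_{D\ni0,\ D\text{ connected}}(1-\varepsilon)^{|D|}\varepsilon^{A(D)}\le1 . \tag{13}$$

This is the usual percolation method of counting lattice animals [16]. Each term is at most the probability that $D$ is the cluster of the origin in site percolation of density $1-\varepsilon$.

Put

$$\lambda=\frac{M(y)}{1-\varepsilon},\qquad \kappa=\varepsilon\sqrt y .$$

The probability of (12) is then at most $\lambda^{|D|}\kappa^{-A(D)}$ times the corresponding term of (13).

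Suppose $t\le T_0<\infty$. Let $D$ consist of the sites from which a path with strictly increasing flip times leads to the origin, together with the origin itself. This set is closed and connected, and lies within distance $T_0$ of the origin. It contains the parent chain, so $|D|>t$. Summing over $D$ gives

$$j(t)\le\psi(t)\le\lambda^t\kappa^{-2dt^\sigma}\qquad\text{if }\lambda\le1\le\kappa. \tag{14}$$

When $\lambda>1$ we use the Aizenman–Lebowitz device [17]. Given $T_0=t\ge1$, add the sites of $D$ one at a time in order of flip time. Every connected component formed along the way is closed. One addition joins at most $2d$ components, so some component has size in $(t,2dt+1]$. It lies within distance $t$ of the origin. Therefore

$$j(t)\le(2t+1)^d\max(1,\lambda)^{2dt+1}\kappa^{-2dt^\sigma}\qquad\text{if }\kappa\ge1. \tag{15}$$

It remains to choose $y$ and $\varepsilon$. For $1\le n\le d$ we have $2n-E\ge n(2-E)$. For small $f$, this gives

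$$w_{d-n}\le\Phi\big(-n(2-E)/f\big)\le p^n .$$

Consequently

$$M(y)\le1-q+q/y+2py\qquad\text{if }py\le\tfrac12 .$$

For $E<\sqrt3-1$, fix $0<\delta<1/8$ and take $y=\delta q/p$ and $\varepsilon=\delta q$. Since $p/q\to0$, for small $f$ we have $y\ge1/\delta$. Then

$$\lambda\le\frac{1-q+3\delta q}{1-\delta q}\le1-(1-4\delta)q,\qquad \kappa^2=\frac{\delta^3q^3}{p}.$$

Equation (14) becomes

$$-\ln\psi(t)\ge t\ln\frac1{1-(1-4\delta)q}+(1+o(1))\,\frac{d\,[(2-E)^2-3E^2]}{2f^2}\,t^\sigma . \tag{16}$$

The restriction on $E$ makes the last bracket positive, which ensures $\kappa\ge1$.

For general $E<2$ and $8pt^3\le1$, take instead $y=1/(2pt)$ and $\varepsilon=1/(2t)$. Then $M\le1+1/t$ and $\lambda\le1+3/t$. Equation (15) gives

$$j(t)\le C(2t+1)^d\,(8pt^3)^{dt^\sigma}. \tag{17}$$

**Lower bound on the current.** Take a cube $Q$ of side $R=\lceil(t+1)^{1/d}\rceil$. Order its sites $x_0,x_1,\dots$ along a snake, defined recursively: visit the slices of $Q$ in turn, traversing the $(d-1)$-dimensional snake alternately forward and backward. Consecutive sites are adjacent, and each lattice line of $Q$ is visited monotonically.

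If $x$ is the first site on exactly $n_x$ of its $d$ lines, it has $d-n_x$ earlier neighbors. There are $dR^{d-1}$ lines, so at most $dR^{d-1}$ sites have $n_x=1$. A site with $n_x\ge2$ lies on two faces, so there are $O(R^{d-2})$ of these.

Let $\partial Q$ be the set of outside neighbors of $Q$. We impose three independent conditions:

1. $\theta_x=d-n_x$ for every $x\in Q$.
2. $\theta_x\ge2$ for every $x\in\partial Q$.
3. With $Q\cup\partial Q$ held down, no exterior neighbor of $\partial Q$ flips by time $t$.

Each site of $\partial Q$ has exactly one neighbor in $Q$. By induction on time, conditions 2 and 3 keep $\partial Q$ down through time $t$. Condition 1 then gives $T_{x_i}=i$ for $i\le t$, because each site needs all its earlier neighbors, and the last of them is its predecessor. In particular $T_{x_t}=t$.

Condition 2 has probability at least $(1-p)^{CR^{d-1}}$. Condition 3 is an intersection of $O(R^{d-1})$ events, all decreasing in the fields. Each has probability at least $1-\rho_t$, where $\rho_t=\Pr(T_0\le t)$. By Harris's inequality [18], condition 3 has probability at least $(1-\rho_t)^{CR^{d-1}}$.

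For condition 1 we use

$$w_d=1-p-q,\qquad -\ln w_{d-1}=(1+o(1))\frac{(2-E)^2}{2f^2},\qquad w_k\ge e^{-C/f^2}\quad(k\le d-2).$$

Since $R^d=t+O(t^\sigma)$, translation invariance gives

$$-\ln j(t)\le t\ln\frac1{1-p-q}+\left[\frac d2(2-E)^2+o(1)+O(t^{-1/d})\right]\frac{t^\sigma}{f^2} \tag{18}$$

whenever $\rho_t\le1/2$.

**Completion of the proof.** For $E<\sqrt3-1$, Eq. (16) gives $\rho_t\le w_0+\psi(1)=o(1)$ uniformly in $t$. Thus (18) holds at all times. Since $p/q\to0$, comparing (16) with (18) and letting $\delta\to0$ proves (iii). At $E=0$ we have $q=1/2$ and the two surface coefficients agree, which proves (i).

For $0<E<2$, both $p$ and $q$ are at most $e^{-c/f^2}$. A flip by time $t$ needs a zero threshold within distance $t$, so $\rho_t\le(2t+1)^dw_0$. For small $a$ and $t\le e^{a/f^2}$, the quantities $\rho_t$, $t(p+q)$ and $pt^3$ all tend to zero. Equations (17) and (18) then give (ii).

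Equation (14) also gives an explicit range. For $d=3$ and $E=0$,

$$M(y)\le\frac12+\frac1{2y}+F_2(y-1)+F_1y^2+F_0y^3 .$$

If $f\le0.9$, then $F_2<0.0132$, $F_1<5\times10^{-6}$ and $F_0<10^{-10}$. Taking $y=12$ and $\varepsilon=0.3$ gives $M<0.69$ and $\kappa>1$. Hence $\psi(t)\le0.99^t$.

### B. Intermediate and strong pinning

Equation (1) implies, for all $f$ and $E$,

$$w_0\Big(\mu\min_{1\le k\le2d}w_k\Big)^t\le j(t)\le w_0\,c_t\,w_*^{\,t}. \tag{19}$$

The current therefore never decays faster than exponentially. For $d=3$ and $f\ge3.74$ it decays exponentially at every field. At $f=4.4$, Eq. (19) gives $j(t)\le C(0.86)^t$, which excludes the power-law reversal fitted in Ref. [2] as a long-time law.

For fixed $E$ and large $f$, every $w_k$ with $1\le k\le2d$ equals $\sqrt{2/\pi}\,f^{-1}[1+O(f^{-2})]$. The upper and lower decay rates are then both

$$\ln\!\left(\frac{f\sqrt{\pi/2}}{\mu}\right)+O(f^{-2}). \tag{20}$$

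For back-switching there is a better bound. Define

$$a_k=\frac{w_k}{1-F_{k-1}},\qquad \Lambda=\max_{1\le k\le2d}(2d-k)\,a_k .$$

We claim that

$$j(t+1)\le2d\,\Lambda^t. \tag{21}$$

Let $s(t)$ be the mean number of neighbors of the origin that flip at time $t$ while the origin is still down after that update. By translation invariance, $s(t)$ is also the mean number of neighbors still down after time $t$, counted on the event $T_0=t$.

Hold the origin down, as in the tree calculation of Ref. [6]. Let $n_t$ count its up neighbors at time $t$, with $n_{-1}=0$. These numbers do not depend on $h_0$. The held and true processes agree until the origin flips, and $T_0>t$ exactly when $\theta_0>n_{t-1}$. Writing $G_k=1-F_k$, we get

$$s(t)=\big\langle(n_t-n_{t-1})\,G_{n_{t-1}}\big\rangle .$$

The origin flips at time $t+1$ exactly when $n_{t-1}<\theta_0\le n_t$. It then has at most $2d-\theta_0$ down neighbors. Since $G_{k-1}-G_k\le a_kG_{k-1}$ and $G_k$ decreases with $k$,

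$$s(t+1)\le\Big\langle\sum_{k=n_{t-1}+1}^{n_t}(2d-k)(G_{k-1}-G_k)\Big\rangle\le\Lambda\,s(t).$$

Together with $s(0)\le2d$ and $j(t+1)\le s(t)$, this proves (21).

The bound also holds after poling at a finite field, as in Ref. [2]. In our orientation, the initial state is then obtained by relaxing the all-up state in a negative field.

Given the other random fields, the origin is initially down exactly when $h_0<u$, for some $u$. On this event the initial state is the one obtained by turning the origin down before poling, which does not depend on $h_0$. Start the held process from that state, let $n_{-1}$ count the initial up neighbors, and set

$$G_k=\Pr(h_0<u,\ \theta_0>k\mid\text{other fields}).$$

Either $G_{k-1}=G_k$, or else $G_k=1-F_k$ and $G_{k-1}\le1-F_{k-1}$. In both cases $G_{k-1}-G_k\le a_kG_{k-1}$, so the proof of (21) is unchanged.

At $E=0$ we have $\Lambda<1$ whenever

$$(d-1)\,[2\Phi(2/f)-1]<1. \tag{22}$$

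To check this, put $v=\Phi(2/f)-\frac12$, so that (22) reads $(d-1)v<\frac12$. At zero field $F_d=\frac12$, and

$$w_1\le\dots\le w_d=v=w_{d+1}\ge\dots\ge w_{2d}.$$

For $k\le d$ we have $1-F_{k-1}\ge\frac12+(d-k+1)w_k$. For $k>d$ we have $1-F_{k-1}\ge\frac12-(k-d-1)v$, which is positive under (22). In both cases

$$a_k\le\frac{v}{\frac12+(d-k+1)v}.$$

Multiplying by $2d-k$ gives a number below 1 under (22).

Back-switching is therefore exponential for every $f$ when $d=2$, and for $f\ge2.97$ when $d=3$. Reference [2] fitted stretching exponents 0.92 at $f=3.4$ and 0.80 at $f=4.4$. At these values $\Lambda<0.93$ and $\Lambda<0.78$, respectively, so both fits describe transients.

## V. Conclusions and discussion

Table I collects the three-dimensional results.

*Table I. Proved laws for $d=3$.*

| Regime | Result |
|---|---|
| $E=0$, $f\to0$, $t\to\infty$ | $-\ln j\simeq 6t^{2/3}/f^2+t\ln2$ |
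| $0<E<2$, $f\to0$, $1\ll t\le e^{o(1/f^2)}$ | $-\ln j\simeq\frac32(2-E)^2\,t^{2/3}/f^2$ |
| $E=0$, with $f\le0.9$ or $f\ge2.97$ | exponential decay at long times |
| Any $E$, $f\ge3.74$ | exponential decay; exponential cutoff of avalanche durations |
| Any $f$, fixed $r=N\Delta E$ | size exponent equal to the adiabatic one |
| Any $f$, $r\to\infty$ | apparent exponent $1+O(1/\ln r)$ for sizes below $r$ |

At weak pinning the stretching exponent is fixed by geometry, as in the surface-order tails of supercritical percolation clusters [16]. The pinning sets only the coefficient and the crossover time. The weak-pinning laws concern rare droplets, so the current they describe is very small.

A logarithmic drift of fitted noise exponents was proposed in Ref. [2] as a test for random fields. Equations (4) and (6) show that, in the step protocol at fixed $r$, it cannot be a change of the asymptotic size exponent. They also show that an apparent drift arises at every pinning strength. The runs of Ref. [2] had $r$ between about 86 and 2600. Our limits do not predict the coefficients fitted there.

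Several questions remain open. In three dimensions we have not proved exponential back-switching for $0.9<f<2.97$. Our upper bounds do not cover the reversal runs of Ref. [2] at $f=2.4$ and $f=3.4$. We have also not addressed the existence of a jump at weak pinning, or the critical exponents.
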